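# A short proof of the character criterion for Villadsen algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen proved that a simple Villadsen algebra, of the first type over a finite-dimensional CW complex or of the second type, absorbs the Jiang–Su algebra if and only if its central sequence algebra has no characters. We give a short direct proof. For the first type, the irregular case is one application of the Borsuk–Ulam theorem, and the regular case is an explicit formula for an approximately central homomorphism from $\mathbb M_2\oplus\mathbb M_3$. For the second type, a zero of a section of a vector bundle gives a common eigenvector.

## 1. Introduction

For a unital separable C\*-algebra $A$ and a free ultrafilter $\omega$ on $\mathbb N$, let $F(A)=A_\omega\cap A'$. We write $\mathcal Z$ for the Jiang–Su algebra and $\mathbb M_d$ for the $d\times d$ matrices. The two types of Villadsen algebras [14, 15, 13] are recalled in Sections 3 and 4.

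The algebra $A$ is *approximately divisible* [2] if every finite subset of $A$ commutes, up to any given tolerance, with the unit ball of some unital finite-dimensional subalgebra having no one-dimensional summand. A simple unital AH algebra has *strict comparison* if $a\precsim b$ whenever $a,b$ are positive matrices over it with $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$. Here $d_\tau(a)=\lim_m(\tau\otimes\operatorname{Tr})(a^{1/m})$, and $a\precsim b$ means that $a$ is a limit of elements $v^*bv$.

**Theorem.**

**(a)** *Let $A$ be a simple infinite-dimensional Villadsen algebra of the first type. Suppose that its compact metrizable seed space is finite or contains an arc. Then the following are equivalent:*

1. *$F(A)$ has no characters;*
2. *$A$ has strict comparison;*
3. *$A$ is approximately divisible;*
4. *$A\cong A\otimes\mathcal Z$.*

**(b)** *Let $\mathcal V_k$, $1\le k\le\infty$, be a Villadsen algebra of the second type. Then $F(\mathcal V_k)$ has a character, and $\mathcal V_k\not\cong\mathcal V_k\otimes\mathcal Z$.*

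Every compact CW complex satisfies the hypothesis in (a). A matrix algebra $A$ has $F(A)=\mathbb C$ and is not $\mathcal Z$-stable. So the Theorem contains the main theorem of Christensen [3], including its formulation in terms of strict comparison.

### Previous proofs

Kirchberg and Rørdam [5] asked whether (1) and (4) are equivalent for all unital separable C\*-algebras. I know of two proofs that cover Villadsen algebras.

*Christensen's proof* [3] maps an infinite maximal tensor power into $F(A)$. It then uses the divisibility theory of Robert and Rørdam [9] to derive a comparison property of the Cuntz semigroup, and refutes that property by characteristic class computations. For the first type it also imports the theorem of Toms and Winter [13] that (2), (3) and (4) are equivalent for CW seed spaces. In [13], approximate divisibility is obtained from the classification of AH algebras of bounded dimension growth. One can reach $\mathcal Z$-stability without classification, at the price of another substantial theorem such as [16].

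*OpenAI's proof* [7] answers the Kirchberg–Rørdam question in full generality. It constructs a full square-zero element in a maximal tensor power by a genericity argument. It then verifies the Rørdam–Winter criterion for a unital map from a dimension drop algebra, and concludes with the Dadarlat–Toms theorem in the form [5, Theorem 2.5]. That result is much more general than ours, and its proof is much longer. It does not by itself decide which Villadsen algebras are $\mathcal Z$-stable.

### What is new

The contribution is the proof, which uses none of the results just described.

- It needs no tensor powers, dimension drop constructions, Cuntz semigroup theory or classification.
- For the first type it needs no vector bundles or characteristic classes. The only algebraic topology is the classical Borsuk–Ulam theorem (Proposition 2).
- Approximate divisibility in the regular case is proved by a formula (Proposition 3). Thus the Toms–Winter equivalences are reproved rather than assumed.

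### Standard facts used

Besides elementary C\*-algebra theory, we use the following general facts.

- **(Z1)** A unital separable approximately divisible C\*-algebra is $\mathcal Z$-stable [12, Theorem 2.3].
- **(Z2)** If $A$ is unital, separable and $\mathcal Z$-stable, then $\mathcal Z$ embeds unitally in $F(A)$, so $F(A)$ has no characters (see [5, Theorem 2.5]). If $A$ is also simple and AH, it has strict comparison [10, Corollary 4.6].
- **(Borsuk–Ulam)** If $a>b$, every continuous odd map $\mathbb R^a\to\mathbb R^b$ has a zero on the unit sphere.
- **(Euler class)** If $L_1,\dots,L_d$ are complex line bundles with $c_1(L_1)\cdots c_1(L_d)\ne0$, then every section of $L_1\oplus\dots\oplus L_d$ has a zero [6].

## 2. Algebras without characters

The following lemma is [5, Proposition 3.3]. We include a direct proof.

**Lemma 1.** *If a unital C\*-algebra $D$ has no characters, then for some $n$ there are $a_1,b_1,\dots,a_n,b_n\in D$ with*
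$$
\sum_{l=1}^n a_l^*a_l=1,\qquad a_l^*a_l=b_l^*b_l,\qquad a_l^*b_l=0\quad(1\le l\le n). \tag{R}
$$

*Proof.* Suppose that the square-zero elements generate a proper left ideal. Then they all annihilate some unit vector $\xi$ in an irreducible representation. This representation is not a character, so there is a unit vector $\eta\perp\xi$. Kadison's transitivity theorem gives $h=h^*$ and $c$ in $D$ with $h\xi=\xi$, $h\eta=-\eta$ and $c\xi=\eta$. Then $h_-ch_+$ has square zero and sends $\xi$ to $\eta$, a contradiction.

Hence $1=\sum_{l=1}^n c_lx_l$ with $x_l^2=0$, and so $s=\sum_l x_l^*x_l$ is invertible. Since $x_l^2=0$ implies $|x_l|x_l=0$, we may take $a_l=|x_l|s^{-1/2}$ and $b_l=x_ls^{-1/2}$. ∎

## 3. The second type

The algebra $\mathcal V_k$ of [15] is the limit of algebras $A_j=\Gamma(\operatorname{End}W_j)$, $j\ge0$. Here $W_j$ is a Hermitian vector bundle over
$$
X_j=(\text{a polydisc})\times\mathbb{CP}^{\kappa_1}\times\dots\times\mathbb{CP}^{\kappa_j},
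$$
with $\kappa_r=k\,r\,r!$ if $k<\infty$ and $\kappa_r=r^2\,r!$ if $k=\infty$. We only use that $\kappa_r\ge r\cdot r!$.

Let $\gamma_r$ be the pullback of the tautological line bundle on the $r$-th projective factor, and let $\pi:X_j\to X_{j-1}$ be the coordinate projection. The bundle $W_0$ is the trivial line bundle. For suitable points $y_{j,1},\dots,y_{j,j}\in X_{j-1}$, the bundle $W_j$ and the embedding $A_{j-1}\to A_j$ are
$$
W_j=\pi^*W_{j-1}\oplus\bigoplus_{t=1}^j (W_{j-1})_{y_{j,t}}\otimes\gamma_j,
\qquad
f\mapsto \pi^*f\oplus\bigoplus_{t=1}^j f(y_{j,t})\otimes 1 .
$$

**Proof of Theorem (b).** Suppose that $F(\mathcal V_k)$ has no characters, and take $a_1,b_1,\dots,a_n,b_n\in F(\mathcal V_k)$ satisfying (R). Choose $i$ with $(i+1)!\ge 2n$. Let $e\in A_i$ be the projection onto the trivial line summand inherited from $W_0$.

Put $\varepsilon=1/(2n+1)$. The $a_l$ and $b_l$ commute with $e$, so their compressions by $e$ satisfy (R) with unit $e$. Passing to representing sequences, we find $j>i$ and $a_l',b_l'\in eA_je$ satisfying each relation in (R) with error less than $\varepsilon$.

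The step from stage $r-1$ to stage $r$ multiplies ranks by $r+1$. So $e$ has rank $r!/(i+1)!$ at stage $r-1\ge i$, and its range at stage $j$ is $\mathbb C\oplus E$, where
$$
E=\bigoplus_{r=i+1}^j\gamma_r^{\oplus d_r},\qquad d_r=\frac{r\cdot r!}{(i+1)!}.
$$
We have $H^*(X_j)=\mathbb Z[z_1,\dots,z_j]/(z_1^{\kappa_1+1},\dots,z_j^{\kappa_j+1})$, where $z_r=c_1(\gamma_r)$. Since $2nd_r\le\kappa_r$, the class $\prod_r z_r^{2nd_r}$ is nonzero. Thus every section of $E^{\oplus 2n}$ has a zero.

Let $\xi$ be the section $(1,0)$ of $\mathbb C\oplus E$. The $E$-components of the $2n$ sections $a_l'\xi$, $b_l'\xi$ therefore vanish at a common point. At that point $a_l'\xi=\alpha_l\xi$ and $b_l'\xi=\beta_l\xi$ for scalars $\alpha_l,\beta_l$. Applying the vector state of $\xi$ to the approximate relations gives $\sum_l|\alpha_l|^2>1-\varepsilon$ and
$$
|\alpha_l|^2\le\bigl||\alpha_l|^2-|\beta_l|^2\bigr|+|\alpha_l\beta_l|<2\varepsilon .
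$$
Hence $1-\varepsilon<2n\varepsilon$, contrary to the choice of $\varepsilon$. So $F(\mathcal V_k)$ has a character, and $\mathcal V_k$ is not $\mathcal Z$-stable by (Z2). ∎

The Euler class obstruction is Villadsen's [15]. Forcing off-diagonal entries to vanish at a point of projective space goes back to Pedersen and Petersen [8]; see also [1] and the "almost characters" of [9].

## 4. The first type: a dichotomy

A Villadsen algebra of the first type with seed space $X$ is a unital inductive limit $A$ of algebras
$$
A_i=C(X_i,\mathbb M_{m_i}),\qquad X_i=X^{p_i},\qquad p_i\mid p_{i+1},
$$
whose connecting maps have the form
$$
\varphi_{ij}(f)=\operatorname{diag}(f\circ\lambda_1,\dots,f\circ\lambda_{M_{ij}}),\qquad M_{ij}=m_j/m_i .
$$
Each *eigenvalue map* $\lambda_s:X_j=X_i^{p_j/p_i}\to X_i$ is either constant or a coordinate projection. As in [13], let $N_{ij}$ be the number of *distinct* coordinate projections that occur.

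Let $A$ be as in Theorem (a). An infinite-dimensional simple unital AF algebra is approximately divisible [2], since its Bratteli diagram can be telescoped until all multiplicities are at least 2. So assume in Sections 4–6 that $A$ is not AF. This has three consequences.

- The space $X$ is infinite, so it contains an arc.
- Only finitely many $N_{i,i+1}$ vanish, because the corresponding maps have finite-dimensional range. We discard finitely many stages so that none vanishes. The connecting maps are then injective, and we regard each $A_i$ as a subalgebra of $A$.
- We have $m_i\to\infty$. Otherwise $A$ would be a matrix algebra over a commutative algebra, and hence finite-dimensional by simplicity.

Different chains of coordinate projections have different composites. Therefore
$$
\frac{N_{ij}}{M_{ij}}=\prod_{r=i}^{j-1}\frac{N_{r,r+1}}{M_{r,r+1}},
$$
with all factors in $(0,1]$. According to whether the infinite product is positive or zero, one of the following holds.

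**Case I.** $\inf_{j>i}N_{ij}/M_{ij}\to1$ as $i\to\infty$. In this case also $p_j\to\infty$, since $p_j\ge N_{1j}\ge cM_{1j}$ for some $c>0$.

**Case II.** For every $i$, $N_{ij}/M_{ij}\to0$ as $j\to\infty$.

## 5. Case I: the Borsuk–Ulam theorem

**Proposition 2.** *In Case I, for every $n\ge1$ there are a nonzero projection $e\in A$ and positive contractions $T_1,\dots,T_n\in\mathbb M_2(eAe)$ such that:*

- *the two diagonal entries of each $T_l$ add up to $e$;*
- *with $T=T_1\oplus\dots\oplus T_n$, there is no column $v\in(eAe)^{2n}$ for which $v^*Tv$ is invertible in $eAe$.*

*Proof.* Choose $i$ such that $p_i\ge3n$ and $N_{ij}/M_{ij}>1-\frac1{2n}$ for all $j>i$. Let $e\in A_i$ be a constant rank-one projection. Then $eA_ie=C(X_i)$ and $eA_je=C(X_j,\mathbb M_{M_{ij}})$, and the inclusion is again $f\mapsto\operatorname{diag}(f\circ\lambda_s)$.

Let $S$ be the set of positive $2\times2$ matrices of trace one. It is a three-dimensional compact convex set, so it is homeomorphic to $[0,1]^3$. Since $X$ contains an arc, we may regard $S^n$ as a closed subset of $X_i$. By Tietze's theorem, the $n$ coordinate maps $S^n\to S$ extend to continuous maps $T_l:X_i\to S$. These are positive contractions in $\mathbb M_2(eA_ie)$ with the first property.

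Suppose that $v^*Tv$ is invertible. After perturbing and rescaling $v$, we may assume that $v\in(eA_je)^{2n}$ for some $j>i$ and that $v^*Tv\ge e$. Write $M=M_{ij}$ and $N=N_{ij}$, and number the eigenvalue maps so that $\lambda_1,\dots,\lambda_N$ are distinct coordinate projections. At a point $x\in X_j$, the column $v$ is a linear map
$$
v(x):\mathbb C^M\to(\mathbb C^{2n})^M,
$$
and $T$ acts on the target as $\bigoplus_{s=1}^M T(\lambda_s(x))$.

Fix $\varepsilon>0$. For $y\in\mathbb C^2$ put
$$
P(y)=\frac{(\|y\|^2+\varepsilon)1_2-yy^*}{\|y\|^2+2\varepsilon}\in S .
$$
The map $P$ is continuous and even, and $\langle P(y)y,y\rangle\le\varepsilon$.

Write $w\in(\mathbb C^{2n})^N$ as $(w_{s,l})_{s\le N,\ l\le n}$ with $w_{s,l}\in\mathbb C^2$. Define $x(w)\in X_j$ by
$$
\lambda_s(x(w))=\bigl(P(w_{s,1}),\dots,P(w_{s,n})\bigr)\in S^n\subseteq X_i\qquad(1\le s\le N),
$$
holding any remaining coordinates fixed. Then $x(-w)=x(w)$, so the continuous map
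$$
\mathbb C^M\oplus(\mathbb C^{2n})^N\to(\mathbb C^{2n})^M,\qquad
(\xi,w)\mapsto v(x(w))\xi-(w,0),
$$
is odd. By the choice of $i$ we have $M+2nN>2nM$. The Borsuk–Ulam theorem therefore gives $\xi$ and $w$ with
$$
\|\xi\|^2+\|w\|^2=1,\qquad v(x(w))\xi=(w,0).
$$
It follows that $\|w\|\le\|v\|\,\|\xi\|$ and
$$
\|\xi\|^2\le\bigl\langle (v^*Tv)(x(w))\,\xi,\xi\bigr\rangle
=\sum_{s=1}^N\sum_{l=1}^n\langle P(w_{s,l})w_{s,l},w_{s,l}\rangle\le nN\varepsilon .
$$
Thus $1\le(1+\|v\|^2)\,nN\varepsilon$. This is false for small $\varepsilon$, because $v$ and $N$ do not depend on $\varepsilon$. ∎

On $(\partial S)^n\cong(S^2)^n$, the element $T$ is a sum of Hopf bundles, as in Villadsen's construction [14]. The idea of extending such projections to positive elements over a cube is due to Toms [11].

## 6. Case II: approximate divisibility

**Proposition 3.** *In Case II, $A$ is approximately divisible.*

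*Proof.* Fix $i$, a finite set $G\subseteq A_i$ and $\varepsilon>0$. It suffices to find $j>i$ and a unital \*-homomorphism $\theta:\mathbb M_2\oplus\mathbb M_3\to A_j$ with $\|[\theta(c),\varphi_{ij}(f)]\|\le6\varepsilon\|c\|$ for all $c$ and all $f\in G$.

*Step 1: there are many point evaluations.* Call $y\in X_i$ an *evaluation point* if it is the value of a constant eigenvalue map of some $\varphi_{ik}$. For $j>k$, such a point occurs at least $M_{kj}=M_{ij}/M_{ik}$ times in $\varphi_{ij}$. Since we are in Case II and $N_{ij}\ge1$, it occurs at least $2N_{ij}+2$ times for all large $j$.

The evaluation points are dense. Otherwise some nonzero $f\in A_i$ vanishes at all of them and at some point $z\in X_i$. Then $\varphi_{ij}(f)$ vanishes at $(z,\dots,z)$ for every $j>i$. So $f$ generates a proper ideal in every $A_j$, and hence in $A$, contradicting simplicity.

We can therefore choose distinct evaluation points $y_1,\dots,y_r$ such that the open sets
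$$
U_t=\{x\in X_i:\|f(x)-f(y_t)\|<\varepsilon\text{ for all }f\in G\}
$$
cover $X_i$. Fix $j$ such that each $y_t$ occurs at least $2N_{ij}+2$ times in $\varphi_{ij}$. Replace every other constant value $y$ occurring in $\varphi_{ij}$ by some $y_t$ with $y\in U_t$. This gives a homomorphism $\psi:A_i\to A_j$ that is within $\varepsilon$ of $\varphi_{ij}$ on $G$.

*Step 2: grouping.* Put $\mu(f)=\operatorname{diag}(f(y_1),\dots,f(y_r))$. To each coordinate projection that occurs exactly once in $\psi$, attach two copies of each $y_t$. This uses at most $2N_{ij}$ copies of each $y_t$, so every remaining eigenvalue map still occurs at least twice. Up to a permutation, $\psi$ is therefore a direct sum of maps of two kinds:
$$
f\mapsto 1_d\otimes(f\circ\lambda)\quad(d\ge2),
\qquad\text{and}\qquad
\psi_\lambda:f\mapsto(f\circ\lambda)\oplus\mu(f)\oplus\mu(f).
$$

*Step 3: the formula.* We define $\theta$ on each block separately. Matrices with scalar entries are understood to be tensored with $1_{m_i}$.

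For a block of the first kind, $d$ is a sum of twos and threes. So there is a unital homomorphism $\mathbb M_2\oplus\mathbb M_3\to\mathbb M_d$, and it commutes exactly with the block.

For a block $\psi_\lambda$, take a partition of unity $(g_t)$ subordinate to $(U_t)$. Let $u$ be the column with entries $\sqrt{g_t\circ\lambda}\in C(X_j)$, $1\le t\le r$, so that $u^*u=1$. The column $\mu(f)u-u(f\circ\lambda)$ has entries $\sqrt{g_t\circ\lambda}\,(f(y_t)-f\circ\lambda)$. Hence
$$
\|\mu(f)u-u(f\circ\lambda)\|\le\varepsilon\qquad(f\in G\cup G^*). \tag{$*$}
$$
The $(1+2r)\times3$ matrix $V=1\oplus u\oplus u$ is an isometry, and $1-VV^*=0\oplus\bigl(1_2\otimes(1_r-uu^*)\bigr)$. So
$$
\theta(\alpha,\beta)=\Bigl(0\oplus\bigl(\alpha\otimes(1_r-uu^*)\bigr)\Bigr)+V\beta V^*
\qquad(\alpha\in\mathbb M_2,\ \beta\in\mathbb M_3)
$$
is a unital \*-homomorphism into this block.

Let $f\in G$ and put $\tilde f=1_3\otimes(f\circ\lambda)$, which commutes with $\beta$. Applying $(*)$ to $f$ and $f^*$ gives
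$$
\|[\mu(f),uu^*]\|\le2\varepsilon,\qquad
\|\psi_\lambda(f)V-V\tilde f\|\le\varepsilon,\qquad
\|V^*\psi_\lambda(f)-\tilde fV^*\|\le\varepsilon .
$$
Thus $\|[\theta(\alpha,\beta),\psi_\lambda(f)]\|\le2\varepsilon\|\alpha\|+2\varepsilon\|\beta\|$.

Taking the direct sum over all blocks, we get $\|[\theta(c),\psi(f)]\|\le4\varepsilon\|c\|$. Replacing $\psi(f)$ by $\varphi_{ij}(f)$ adds at most $2\varepsilon\|c\|$. ∎

Realizing a homomorphism as an approximate direct summand of point evaluations, as in $(*)$, is a familiar device from classification theory; compare Dadarlat [4].

## 7. Proof of Theorem (a)

By (Z1) and (Z2), condition (3) implies (4), and (4) implies (1) and (2). If $A$ is AF or Case II holds, then $A$ is approximately divisible, so all four conditions hold. It remains to show that (1) and (2) both fail in Case I, for then all four conditions fail.

Suppose that (1) holds. Take $a_1,b_1,\dots,a_n,b_n\in F(A)$ satisfying (R), and take $e$ and $T$ from Proposition 2 for this $n$. Let $v$ be the column with entries $a_1e,b_1e,\dots,a_ne,b_ne$. The $a_l$ and $b_l$ commute with $e$ and with the entries of $T$, so (R) gives
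$$
v^*Tv=\sum_{l=1}^n a_l^*a_l\bigl((T_l)_{11}+(T_l)_{22}\bigr)=e
$$
in $eA_\omega e=(eAe)_\omega$. Some term $v'\in(eAe)^{2n}$ of a representing sequence therefore satisfies $\|v'^*Tv'-e\|<1$. This contradicts Proposition 2.

Suppose that (2) holds. Take $e$ and $T$ from Proposition 2 with $n=2$. Every tracial state $\tau$ on the simple algebra $A$ is faithful, so
$$
d_\tau(T)\ge(\tau\otimes\operatorname{Tr})(T)=2\tau(e)>\tau(e)=d_\tau(e).
$$
Hence $e\precsim T$, and $\|v^*Tv-e\|<1$ for some column $v$ over $A$. Compressing the entries of $v$ by $e$ again contradicts Proposition 2. ∎
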